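\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\act}{\mathbin{\|}}
\newcommand{\sing}{\operatorname{sing}}

\begin{document}
\title[A short proof of Wang's congruences]{A short proof of Wang's congruences for half-integral weight forms with eta-quotient multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Wang proved two criteria for prime-power congruences among the coefficients of half-integral weight forms with eta-quotient multipliers, one for weakly holomorphic forms and one for harmonic weak Maass forms. We give a short proof of both in full generality. We use a Hecke operator that commutes with an action of the full modular group, so that its expansion at infinity determines its expansion at every cusp. We show that holomorphic eta-quotients of weight $1/2$ are Hecke eigenforms by Nakayama's lemma, without classifying them.
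\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec_intro}
Many generating functions for partition statistics are modular or mock modular of half-integral weight, with the multiplier of an eta-quotient. Their coefficients often satisfy congruences modulo every power of a prime. For instance, if $\ell\ge5$ is prime, then Andrews' smallest-parts function satisfies
\[
\operatorname{spt}\left(\frac{\ell^{2m}n+1}{24}\right)\equiv0\pmod{\ell^m}
\qquad\text{when }\leg{-n}{\ell}=1.
\]

This is due to Ono \cite{Ono} for $m=1$ and to Ahlgren, Bringmann, and Lovejoy \cite{ABL} in general. Ahlgren and Kim \cite{AK} studied the underlying Hecke relations. L.~Wang and Yang \cite{WY} and Williams \cite{Williams} found analogues for Eisenstein series divided by powers of $\eta$. Recently W.~Wang \cite{Wang} obtained two general criteria for eta-quotient multipliers and applied them to several partition statistics. Our purpose is to give a simpler proof of these criteria.

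We keep the notation of \cite{Wang}. Fix an eta-quotient $g(\tau)=\prod_{\delta\mid N}\eta(\delta\tau)^{r_\delta}$, with multiplier $\nu_g$ on $\Gamma_0(N)$, and put
\[
r=\sum_{\delta\mid N}r_\delta,\qquad R=\sum_{\delta\mid N}\delta r_\delta,\qquad
\Delta=\prod_{\delta\mid N}\delta^{r_\delta}.
\]
The spaces of holomorphic, weakly holomorphic, and harmonic weak Maass forms of weight $w$ are written $M_w\subset M_w^!\subset H_w^!$. Put $q=e^{2\pi i\tau}$ and $d_k(N)=\dim S_k(\Gamma_0(N))$. If a cusp $\mathfrak a$ of $X_0(N)$ has width $h_{\mathfrak a}$, then $\rho_{\mathfrak a}$ is the order of $g$ at $\mathfrak a$ in the variable $q^{1/h_{\mathfrak a}}$. Each cusp has a representative $1/c$ with $c>0$, for which we write $h_c$ and $\rho_c$. Put
\[
\mathcal W_N(g)=\sum_{\mathfrak a}\lfloor\rho_{\mathfrak a}\rfloor
-\#\{\mathfrak a:\rho_{\mathfrak a}\in\Z_{>0}\}.
\]

Throughout the paper, $\ell\nmid N$ is an odd prime, and $3\mid R$ if $\ell=3$. We take $d=8$ if $\ell=3$, and $d=24$ otherwise. In weight $\kappa/2$, with $\kappa=2\lambda+1$, define
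\[
\epsilon_\ell(x)=\leg{(-1)^{\lambda+1}(d/8)\Delta x}{\ell}
\]
for $\ell$-integral rational $x$. Let $\sigma_c=\sm10c1$. For a form $f$ with multiplier $\overline\nu_g$, the holomorphic parts at $\infty$ and at $1/c$ are written
\[
f^+=\sum_{n\gg-\infty}a(n)q^{n/d},\qquad
(f|_{\kappa/2}\sigma_c)^+=\sum_{n\gg-\infty}a_c(n)q^{n/(dh_c)}.
\]
Let $K\subset\mathbb C$ be a number field containing the $24N$-th roots of unity. Let $\cO\subset K$ be the valuation ring of a prime above $\ell$, with uniformizer $\varpi$. Congruences are taken in $\cO$. Using its completion, as in \cite{Wang}, gives the same statements.

\begin{theorem}[{\cite[Theorem 1]{Wang}}]\label{thm_weak}
Let $\kappa\ge3$ be odd, and assume that $k=(\kappa+r)/2$ is a positive even integer with
\begin{equation}\label{eq_dim}
\mathcal W_N(g)\ge d_k(N)+d_2(N)-\delta_{k,2}.
\end{equation}
Let $\chi=\pm1$, and let $f\in M^!_{\kappa/2}(\Gamma_0(N),\overline\nu_g)$ have all $a(n)$ in $\cO$. At each cusp $1/c$, assume:
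\begin{itemize}
\item[(W1)] $\epsilon_\ell(-h_cn)=\chi$ for all $n<0$ with $a_c(n)\ne0$;
\item[(W2)] $a_c(0)=0$ if $\rho_c$ is a nonpositive integer.
\end{itemize}
Then, for $m,j\ge1$ and $n\in\Z$,
\begin{align}
a(\ell^{2m}n)&\equiv0\pmod{\ell^{(\kappa-2)m}}
\qquad\text{if }\epsilon_\ell(-n)=\chi,\label{eq_zero}\\
a(\ell^{j+2}n)&\equiv\ell^{\lambda-1}\chi\,a(\ell^jn)
\pmod{\ell^{(\kappa-2)\lceil j/2\rceil}}.\label{eq_rec}
\end{align}
\end{theorem}

The second criterion allows a nonzero shadow $\xi f=2i(\operatorname{Im}\tau)^{3/2}\,\overline{\partial f/\partial\bar\tau}$.

\begin{theorem}[{\cite[Theorem 2]{Wang}}]\label{thm_harm}
Let $g$ be holomorphic of weight $1/2$, with $\mathcal W_N(g)\ge2d_2(N)-1$. Take $\kappa=3$. Put $\chi=\epsilon_\ell(dR/24)$ if $R\ne0$, and $\chi=1$ if $R=0$. Let $f\in H^!_{3/2}(\Gamma_0(N),\overline\nu_g)$ have all $a_c(n)$ in $\cO$, and assume:
\begin{itemize}
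\item[(H1)] condition \textup{(W1)} holds at each cusp;
\item[(H2)] $\xi f=c_0g$ for some $c_0\in\mathbb C$;
\item[(H3)] $\gcd(c,N/c)$ divides $\ell^2-1$ whenever $c\mid N$ and $\rho_c=0$.
\end{itemize}
Then \eqref{eq_zero} and \eqref{eq_rec} hold with $\kappa=3$ and $\lambda=1$.
\end{theorem}

The strategy is that of \cite{Wang}: one shows that certain Hecke images of $f$ have principal parts divisible by a power of $\ell$, and then that this divisibility spreads to all coefficients. We replace the two steps of \cite{Wang} that require the most work.

The first is the formula for the Hecke operator at an arbitrary cusp. In \cite[\S\S3--4]{Wang} it comes from five families of matrix factorizations and seven auxiliary results on the eta multiplier, with separate arguments for $\ell=3$. We twist the slash operator by the multiplier of $\eta^3$ and define the Hecke operator on a principal congruence subgroup, where it commutes with all of $\mathrm{SL}_2(\Z)$. Only the calculation at infinity remains, and it is the same for every odd $\ell$.

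The second is the fact that a holomorphic eta-quotient of weight $1/2$ is a Hecke eigenform. In \cite[\S5.4]{Wang} this is checked using Mersmann's classification (see \cite{Bhattacharya}) and the theta expansions of the fourteen primitive quotients. We deduce it from the Hecke formula and the integrality of $g$. The same argument gives the sign $\chi$ and the relation between constant terms that Theorem~\ref{thm_harm} needs.

Several ideas come from earlier work. Our operator is a version of those of Shimura \cite{Shimura} and Yang \cite{Yang}, and it is closest to the vector-valued operator of Bruinier and Stein \cite{BS}. The use of integrality in weight $1/2$ is modelled on the bounded-denominator argument of Serre and Stark \cite{SS}, although their basis theorem is not used. Lemma~\ref{lem_rec} condenses Hecke recursions of the kind found in \cite{ABL,AK,WY,Wang}. Lemma~\ref{lem_int} is a form of the vanishing criterion of \cite[\S5.2]{Wang}, and we prove it by the same norm argument, which goes back to \cite{Sturm,AMR}. The comparison of constant terms under (H3) also follows \cite{Wang}. No result of \cite{Wang} is assumed.

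Section~\ref{sec_prelim} lists the classical facts we use and introduces the twisted action. Section~\ref{sec_hecke} constructs the Hecke operator, and Section~\ref{sec_proofs} proves the two theorems.

\section{Preliminaries and eta-quotient multipliers}\label{sec_prelim}
\subsection{Classical results}
Write $\Gamma=\mathrm{SL}_2(\Z)$, $t_b=\sm1b01$, and $e(x)=e^{2\pi ix}$. If a matrix $\gamma$ has bottom row $(c,u)$, put $J(\gamma,\tau)=c\tau+u$. For $\gamma\in\Gamma$ let $F|_w\gamma=J(\gamma,\tau)^{-w}F(\gamma\tau)$, with the principal branch. Let $\iota_u$ be $1$ or $i$ according as $u\equiv1$ or $3\pmod4$. We use four classical facts.

\begin{itemize}
\item[(F1)] Let $\vartheta=\eta^3$, and let $\nu$ be its multiplier on $\Gamma$. If $\gamma=\sm abcu\in\Gamma$, with $c,u>0$ and $b\equiv c\equiv0\pmod8$, then
\[
\nu(\gamma)=\leg cu e\left(\frac{3(u-1)}8\right)=\leg{2c}{u}\iota_u.
\]
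This is the cube of the formula for the eta multiplier \cite[Chapter 4, Theorem 2]{Knopp}.

\item[(F2)] (Newman's criterion; see \cite[Theorem 1.64]{OnoBook} or \cite[Theorem 1.1]{Savitt}.) Suppose that $\prod_{\delta\mid N'}\eta(\delta\tau)^{m_\delta}$ has even integral weight, and that $24$ divides $\sum\delta m_\delta$ and $\sum(N'/\delta)m_\delta$. Then it is modular on $\Gamma_0(N')$, with the Dirichlet character attached to the field $\mathbb Q\bigl((\prod\delta^{m_\delta})^{1/2}\bigr)$.

\item[(F3)] (The $q$-expansion principle for $\ell\nmid N$; see \cite[\S1.6]{Katz} and \cite[VII.3]{DR}.) Let $H\in M_k^!(\Gamma_0(N))$, with $k$ even. If $H|_k\gamma$ has coefficients in $\cO$ for one $\gamma\in\Gamma$, then it does for all $\gamma\in\Gamma$. The references treat holomorphic forms, to which one reduces by multiplying by a power of $\eta^{24}$.

\item[(F4)] Let $\mu=[\Gamma:\Gamma_0(N)]$. Let $n_2$ and $n_3$ count the elliptic points of orders $2$ and $3$, and let $n_\infty$ count the cusps. For even $k\ge2$, the genus and dimension formulas \cite[Chapter 3]{DS} give
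\[
\frac{k\mu}{12}-\left\{\frac k4\right\}n_2-\left\{\frac k3\right\}n_3
=d_k(N)+d_2(N)-\delta_{k,2}+n_\infty-1,
\]
where braces denote fractional parts.
\end{itemize}

For harmonic weak Maass forms we need only the splitting of a Fourier expansion into holomorphic and non-holomorphic parts, and the fact that $\xi$ maps $H^!_{3/2}(\Gamma_0(N),\overline\nu_g)$ to $M^!_{1/2}(\Gamma_0(N),\nu_g)$ with kernel $M^!_{3/2}(\Gamma_0(N),\overline\nu_g)$; see \cite[\S3]{BF}.

\subsection{A twisted slash operator}
In weight $\kappa/2$, for any function $F$ on the upper half-plane $\mathbb H$ and any $\gamma\in\Gamma$, define
\[
F\act\gamma=\vartheta^{-\kappa}\cdot\bigl((\vartheta^\kappa F)|_{2\kappa}\gamma\bigr)
=\nu(\gamma)^\kappa\,F|_{\kappa/2}\gamma.
\]
This is a right action of $\Gamma$, because $2\kappa$ is an integer. We have $F\act t_b=e(\kappa b/8)F(\tau+b)$.

Put $M=dN$ and $s=\leg\Delta\ell$, so that $8\mid M$ and $\ell\nmid M$. Choose $\omega\in\Gamma$ with bottom row $(M,\ell)$ and upper right entry divisible by $M$. Then $\omega\equiv\sm{\ell^{-1}}00\ell\pmod M$, and $\nu(\omega)^4=1$ by (F1).

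From now on $\kappa$ is odd, $\kappa+r\equiv0\pmod4$, and $\mathcal H=H^!_{\kappa/2}(\Gamma_0(N),\overline\nu_g)$. Replacing $g$ by $1/g$ does not affect $M$, $s$, or the assumptions on $\ell$. Hence, when $r=1$, the results for $\mathcal H$ in this section and the next also apply in weight $1/2$ with multiplier $\nu_g$.

\begin{lemma}\label{lem_level}
Every $F\in\mathcal H$ is fixed by $\Gamma(M)$ under the twisted action, and $F\act\omega=sF$.
\end{lemma}
\begin{proof}
Write $\vartheta^\kappa F=E\cdot gF$. The factor $gF$ has even weight and trivial multiplier on $\Gamma_0(N)$. The factor $E=\vartheta^\kappa/g=\prod_{\delta\mid N}\eta(\delta\tau)^{m_\delta}$ has even weight $(3\kappa-r)/2$. Apply (F2) to $E(d\tau)$ at level $d^2N$. The two sums are $d(3\kappa-R)$ and $d\sum(N/\delta)m_\delta$. Both are divisible by $24$; when $d=8$, use $3\mid R$ and $N/\delta\equiv N\delta\pmod3$. The product $\prod(d\delta)^{m_\delta}$ equals $\Delta$ up to a square. Thus every $\sm abcu\in\Gamma$ with $d\mid b$ and $dN\mid c$ multiplies $E$ by $\leg\Delta u$. This character has conductor dividing $4N$, so its value is $1$ on $\Gamma(M)$. Its value at $\omega$ is $s$.
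\end{proof}

\subsection{Cusp expansions}
For $F\in\mathcal H$ and $\gamma\in\Gamma$, Lemma~\ref{lem_level} and the normality of $\Gamma(M)$ allow us to write
\[
(F\act\gamma)^+=\sum_{x\in M^{-1}\Z}F[\gamma,x]\,q^x.
\]
By an \emph{array} we mean any complex function $\Phi[\gamma,x]$ on $\Gamma/\Gamma(M)\times M^{-1}\Z$, extended by zero to other rational $x$. We use the same letter for a form and its array. An array is \emph{integral} if its values lie in $\cO$.

Every $\gamma\in\Gamma$ can be written as $\beta\sigma_ct_b$ with $\beta\in\Gamma_0(N)$. For $f\in\mathcal H$, it follows that
\begin{equation}\label{eq_dictionary}
f[I,x]=a(dx),\qquad f[\beta\sigma_ct_b,x]=\zeta\,a_c(dh_cx),
\end{equation}
where $\zeta\in K$ is a root of unity depending on $\beta,c,b,x$.

We also recall the expansion of $g$. If $\gamma$ has lower left entry $c$ and $\delta\mid N$, then $\sm\delta001\gamma\in\Gamma\sm ab0u$ with $a=\gcd(c,\delta)$, $u=\delta/a$, and some integer $b$. Hence $\eta(\delta\tau)|_{1/2}\gamma$ is a root of unity times $u^{-1/2}\eta((a\tau+b)/u)$. Since $\sqrt u\in\cO^\times$, we obtain
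\begin{equation}\label{eq_g}
g|_{r/2}\gamma\in q^{\rho(\gamma)}\,\cO[[q^{1/N}]]^\times,\qquad
\rho(\gamma)=\frac1{24}\sum_{\delta\mid N}\frac{\gcd(c,\delta)^2}{\delta}r_\delta.
\end{equation}
In particular, $\rho_{\mathfrak a}=h_{\mathfrak a}\rho(\gamma)$ for $\mathfrak a=\gamma\infty$. As $\rho(\gamma)$ depends only on $\gcd(c,N)$, we have $\rho(\gamma\omega)=\rho(\gamma)$. Finally, translation by $h_c$ multiplies $g|_{r/2}\sigma_c$ by $e(\rho_c)$, and therefore multiplies $f|_{\kappa/2}\sigma_c$ by $e(-\rho_c)$. So $a_c(0)=0$ if $\rho_c\notin\Z$.

\section{Hecke operators at cusps}\label{sec_hecke}
Put $Q=\ell^{\kappa-2}$, and define three operators on arrays by
\begin{gather*}
(U\Phi)[\gamma,x]=s\,\Phi[\gamma\omega^{-1},\ell^2x],\qquad
(V\Phi)[\gamma,x]=s\,\Phi[\gamma\omega,x/\ell^2],\\
(X\Phi)[\gamma,x]=\leg{(-1)^\lambda2\Delta x}{\ell}\Phi[\gamma,x].
\end{gather*}
The symbol in $X$ equals $\epsilon_\ell(-dx)$. All three operators preserve integrality, and the definitions give
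\begin{equation}\label{eq_relations}
UV=1,\qquad UX=XV=0.
\end{equation}

\begin{theorem}\label{thm_hecke}
There is a linear operator $T$ on $\mathcal H$ that preserves the weakly holomorphic and holomorphic subspaces and acts on arrays by
\begin{equation}\label{eq_hecke}
T=U+\ell^{\lambda-1}X+QV.
\end{equation}
If $\kappa=3$ and $r=1$, then $\xi(TF)=\ell\,T(\xi F)$, with the operator of weight $1/2$ on the right.
\end{theorem}

\begin{proof}
\emph{Construction.} Let $D=\sm{\ell^2}001$. The double coset $\Gamma D\Gamma$ consists of the primitive integer matrices of determinant $\ell^2$. For any function $F$ and any $\gamma_1,\gamma_2\in\Gamma$, set
\[
F\act D=F(\ell^2\tau),\qquad F\act\gamma_1D\gamma_2=((F\act\gamma_1)\act D)\act\gamma_2.
\]
Two factorizations of one matrix differ by a relation $D\beta=\beta'D$, with $\beta\in\Gamma_0(\ell^2)$ and $\beta'\in\Gamma$. So we must check that $(F\act D)\act\beta=(F\act\beta')\act D$. With $\varphi=\vartheta^\kappa F$, we have
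\[
\vartheta^\kappa\cdot(F\act D)=\left(\frac{\vartheta(\tau)}{\vartheta(\ell^2\tau)}\right)^{\kappa}\varphi(\ell^2\tau).
\]
The first factor is $\Gamma_0(\ell^2)$-invariant by (F2), since $24\mid3(\ell^2-1)$. The second satisfies $\varphi(\ell^2\tau)|_{2\kappa}\beta=(\varphi|_{2\kappa}\beta')(\ell^2\tau)$. Thus $F\act A$ is well defined for $A\in\Gamma D\Gamma$, and it is compatible with multiplication of $A$ by $\Gamma$ on either side.

Let $\mathcal S=\{A\in\Gamma D\Gamma:A\equiv\ell I\pmod M\}$. For any function $F$ fixed by $\Gamma(M)$, define
\[
TF=sQ\sum_{A\in\Gamma(M)\backslash\mathcal S}F\act A.
\]
Conjugation by $\Gamma$ preserves both $\mathcal S$ and $\Gamma(M)$. Therefore
\begin{equation}\label{eq_commute}
(TF)\act\gamma=T(F\act\gamma)\qquad(\gamma\in\Gamma).
\end{equation}

\emph{Calculation at infinity.} Since $\Gamma\to\mathrm{SL}_2(\Z/M\Z)$ is onto, each coset in $\Gamma\backslash\Gamma D\Gamma$ meets $\mathcal S$ in exactly one coset of $\Gamma(M)$. The usual triangular representatives thus give the representatives
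\[
\omega^{-1}\begin{pmatrix}1&b\\0&\ell^2\end{pmatrix},\qquad
\begin{pmatrix}\ell&v\\0&\ell\end{pmatrix},\qquad \omega D
\]
of $\Gamma(M)\backslash\mathcal S$. Here $b$ runs over the residues modulo $\ell^2$, and $v$ over the nonzero residues modulo $\ell$. We choose $b$ and $v$ to be multiples of $M$, with $v<0$.

Let $A\in\Gamma D\Gamma$ be upper triangular with lower right entry $w>0$, and write $\gamma_1A=D\gamma_2$. Then $J(\gamma_2,\tau)=wJ(\gamma_1,A\tau)$. Putting $G=F\act\gamma_1^{-1}$ and comparing $F\act A=(G\act D)\act\gamma_2$ with $F(A\tau)=(G\act\gamma_1)(A\tau)$, we get
\[
F\act A=\left(\frac{\nu(\gamma_2)}{\nu(\gamma_1)}\right)^{\kappa}w^{-\kappa/2}F(A\tau).
\]
For $A=\sm100{\ell^2}$ we may take $\gamma_1=\gamma_2=\sm0{-1}10$. Acting further by $t_b$ gives
\[
F\act\sm1b0{\ell^2}=\ell^{-\kappa}F\bigl((\tau+b)/\ell^2\bigr).
\]
For $A=\sm\ell v0\ell$, choose $c>0$ with $8\mid c$ and $cv\equiv1\pmod\ell$. Put $u=(1-cv)/\ell>0$, and take
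\[
\gamma_1=\begin{pmatrix}\ell&-v\\c&u\end{pmatrix},\qquad
\gamma_2=\begin{pmatrix}1&0\\\ell c&1\end{pmatrix}.
\]
Since $\ell u\equiv1\pmod{8c}$, we have $\iota_u=\iota_\ell$ and $\leg{2c}u=\leg{2c}\ell=\leg{2v}\ell$. By (F1), $\nu(\gamma_1)=\leg{2v}\ell\iota_\ell$ and $\nu(\gamma_2)=1$. Writing $\mathcal G=\iota_\ell\sqrt\ell$ for the quadratic Gauss sum, we conclude that
\begin{equation}\label{eq_explicit}
TF=\frac s{\ell^2}\sum_b(F\act\omega^{-1})\left(\frac{\tau+b}{\ell^2}\right)
+\frac{sQ}{\mathcal G^{\kappa}}\sum_v\leg{2v}\ell F\left(\tau+\frac v\ell\right)
+sQ\,(F\act\omega)(\ell^2\tau).
\end{equation}

\emph{Passage to all cusps.} Let $F\in\mathcal H$. Its transformation law says that $F\act\beta=\nu(\beta)^\kappa\overline\nu_g(\beta)F$ for $\beta\in\Gamma_0(N)$, and $TF$ inherits this law by \eqref{eq_commute}. Again by \eqref{eq_commute}, $(TF)\act\gamma$ is given by \eqref{eq_explicit} with $F\act\gamma$ in place of $F$. A substitution $\tau\mapsto a\tau+b$, with $a>0$ and $b$ real, preserves harmonicity, holomorphy, the growth conditions at infinity, and the splitting of a Fourier expansion. Hence $T$ preserves the three spaces.

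For $x\in M^{-1}\Z$, the sum $\sum_be(xb/\ell^2)$ is $\ell^2$ if $x/\ell^2\in M^{-1}\Z$, and is zero otherwise. Also
\[
\sum_v\leg{2v}\ell e(xv/\ell)=\leg{2x}\ell\mathcal G,\qquad
Q\,\mathcal G^{1-\kappa}=\ell^{\lambda-1}\leg{-1}\ell^\lambda.
\]
The three terms of \eqref{eq_explicit} therefore give the three terms of \eqref{eq_hecke}.

\emph{The shadow.} Let $\kappa=3$ and $r=1$. By Lemma~\ref{lem_level}, $\omega^{\pm1}$ acts as $s$ on both $F$ and $\xi F$. The three constants in \eqref{eq_explicit} are then $(\ell^{-2},s\ell\mathcal G^{-3},\ell)$ for $TF$, and $(\ell^{-1},s\mathcal G^{-1},1)$ for $\ell T(\xi F)$. The operator $\xi$ is antilinear and sends $F(a\tau+b)$ to $a^{-1/2}(\xi F)(a\tau+b)$. Since $\ell\,\overline{\mathcal G}{}^{-3}=\mathcal G^{-1}$, it carries the first expression to the second.
\end{proof}

\section{Proofs of the main results}\label{sec_proofs}
\subsection{The Hecke recursion}
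Call a pair $(\gamma,x)$ \emph{singular} if $x<0$, or if $x=0$ and $\rho(\gamma)\le0$. Let $\sing\Phi$ be the array that agrees with $\Phi$ at singular pairs and vanishes elsewhere. Since $\rho(\gamma\omega)=\rho(\gamma)$, the map $\sing$ commutes with $U$, $X$, and $V$.

Let $\kappa\ge3$, $\chi=\pm1$, and $\alpha=\ell^{\lambda-1}\chi$. Given an integral form $f\in\mathcal H$, define $f_m\in\mathcal H$ by
\begin{equation}\label{eq_fm}
f_{-1}=\alpha f,\qquad f_0=f,\qquad Qf_{m+1}=Tf_m-f_{m-1}\quad(m\ge0).
\end{equation}
By \eqref{eq_hecke}, $Q^mf_m$ is integral for $m\ge0$. We will show that $f_m$ itself is integral. In the notation of \cite{Wang}, $Q^mf_m=T_{\ell^{2m}}f-\alpha T_{\ell^{2m-2}}f$ for $m\ge1$, so this also gives the Hecke congruence at all cusps proved there.

\begin{lemma}\label{lem_rec}
Put $p=\sing f$.
\begin{itemize}
\item[(a)] If $(U+\ell^{\lambda-1}X)p=\alpha p$, then $\sing f_m=V^mp$ for all $m\ge0$.
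\item[(b)] If every $f_m$ is integral, then \eqref{eq_zero} and \eqref{eq_rec} hold.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $T$ act on all arrays by \eqref{eq_hecke}. The hypothesis says that $Tp=\alpha p+QVp$. For $m\ge1$, \eqref{eq_relations} gives $TV^mp=V^{m-1}p+QV^{m+1}p$. Thus the sequence $\alpha p,p,Vp,V^2p,\dots$ satisfies the recursion \eqref{eq_fm}, as does $\sing f_m$.

(b) For $m\ge0$, consider the integral array $B_m=Uf_m-f_{m-1}$. By \eqref{eq_hecke} and \eqref{eq_fm},
\begin{equation}\label{eq_B}
B_m=Q(f_{m+1}-Vf_m)-\ell^{\lambda-1}Xf_m.
\end{equation}
Applying $U$ gives $UB_m=QB_{m+1}$, so $U^m(U-\alpha)f=Q^mB_m$. By Lemma~\ref{lem_level}, we have $(U^mf)[I,n/d]=a(\ell^{2m}n)$. Hence
\begin{equation}\label{eq_exact}
a(\ell^{2m+2}n)-\alpha\,a(\ell^{2m}n)=Q^mB_m[I,n/d].
\end{equation}
This proves \eqref{eq_rec} for $j=2m$. At the index $\ell n/d$ the last term of \eqref{eq_B} vanishes, so $Q$ divides $B_m[I,\ell n/d]$. This proves \eqref{eq_rec} for $j=2m+1$.

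Now let $\epsilon_\ell(-n)=\chi$. Then $\ell\nmid n$, and \eqref{eq_B} gives $B_m[I,n/d]=(Qf_{m+1}-\alpha f_m)[I,n/d]$. By \eqref{eq_exact}, the differences $a(\ell^{2m}n)-Q^mf_m[I,n/d]$ form a geometric progression with ratio $\alpha$. The difference for $m=0$ is zero, so all of them are zero. This proves \eqref{eq_zero}.
\end{proof}

\subsection{An integrality criterion}
\begin{lemma}\label{lem_int}
Assume that $k=(\kappa+r)/2\ge2$ satisfies \eqref{eq_dim}. Let $F\in\mathcal H$ be weakly holomorphic, with $\ell^aF$ integral for some $a$. If $\sing F$ is integral, then $F$ is integral.
\end{lemma}
\begin{proof}
Suppose not. After multiplying by a positive power of $\varpi$, we may assume that $F$ is integral and nonzero modulo $\varpi$, while $\sing F\equiv0\pmod\varpi$. Put $H=gF\in M_k^!(\Gamma_0(N))$. By \eqref{eq_g}, all expansions $H|_k\gamma$ are integral, and at least one has nonzero reduction. By (F3) applied to $H/\varpi$, all of them have nonzero reduction.

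Let $o_{\mathfrak a}\in\Z$ be the order of the reduction at $\mathfrak a$, in the variable $q^{1/h_{\mathfrak a}}$. The condition on $\sing F$ gives $o_{\mathfrak a}\ge\rho_{\mathfrak a}$, with strict inequality if $\rho_{\mathfrak a}\le0$. Thus $o_{\mathfrak a}\ge\lfloor\rho_{\mathfrak a}\rfloor+1$ unless $\rho_{\mathfrak a}\in\Z_{>0}$, and so
\begin{equation}\label{eq_lower}
\sum_{\mathfrak a}o_{\mathfrak a}\ge\mathcal W_N(g)+n_\infty.
\end{equation}

The product
\[
P=\prod_{\gamma\in\Gamma_0(N)\backslash\Gamma}\frac{(H|_k\gamma)^{12}}{\eta^{24k}}
\]
is a weakly holomorphic modular function of level one with coefficients in $\cO$. It is therefore a polynomial over $\cO$ in the invariant $j=j(\tau)$. A cusp $\mathfrak a$ contributes $h_{\mathfrak a}$ factors, so the reduction of this polynomial is nonzero of degree $k\mu-12\sum o_{\mathfrak a}$.

As a function of $\tau$, a form of weight $k$ vanishes to order at least $2\{k/4\}$ at each elliptic point of order $2$, and at least $3\{k/3\}$ at each one of order $3$. Since $j-1728$ has a double zero at $i$ and $j$ has a triple zero at $e(1/3)$, the polynomial
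\[
(j-1728)^{12\{k/4\}n_2}\,j^{12\{k/3\}n_3}
\]
divides $P$. It is monic, so the divisibility holds over $\cO$ and survives reduction. Comparing degrees and using (F4), we find
\[
\sum_{\mathfrak a}o_{\mathfrak a}\le d_k(N)+d_2(N)-\delta_{k,2}+n_\infty-1.
\]
Together with \eqref{eq_lower}, this contradicts \eqref{eq_dim}.
\end{proof}

\subsection{Weakly holomorphic forms}
\begin{proof}[Proof of Theorem~\ref{thm_weak}]
By (F3) applied to $gf$, and by \eqref{eq_g}, the array of $f$ is integral. Put $p=\sing f$. If $\rho_c\le0$, then $a_c(0)=0$, either by (W2) or because $\rho_c\notin\Z$. So $p$ is supported on $x<0$. For $n=dh_cx$ we have $\epsilon_\ell(-h_cn)=\epsilon_\ell(-dx)$. By \eqref{eq_dictionary}, condition (W1) therefore says that $Xp=\chi p$, and then $Up=\chi UXp=0$.

Lemma~\ref{lem_rec}(a) shows that $\sing f_m=V^mp$, which is integral. By Lemma~\ref{lem_int}, each $f_m$ is integral. Lemma~\ref{lem_rec}(b) completes the proof.
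\end{proof}

\subsection{Harmonic weak Maass forms of weight \texorpdfstring{$3/2$}{3/2}}
We begin with the eigenform property of $g$. In the next lemma all operators have weight $1/2$.

\begin{lemma}\label{lem_eigen}
Let $g$ be holomorphic of weight $1/2$, and let $\chi$ be the number defined in Theorem~\ref{thm_harm}. Then $\chi=\pm1$ and
\[
Ug=(X+V)g=\chi g.
\]
In particular, $\ell Tg=(\ell+1)\chi g$.
\end{lemma}
\begin{proof}
Put $Y=\ell T=\ell U+X+V$. By \eqref{eq_relations},
\begin{equation}\label{eq_UY}
UY=1+\ell U^2.
\end{equation}
Let $L$ be the $\cO$-module of integral forms in $M_{1/2}(\Gamma_0(N),\nu_g)$, viewed as arrays. It contains $g$ and is stable under $Y$. We claim that it is stable under $U$.

Put $L'=\sum_{i\ge0}U^iL$. By \eqref{eq_UY}, the finite-dimensional complex space spanned by $L$ and $UL$ is stable under $U$, so it contains $L'$. An array in this space is determined by finitely many fixed entries. Hence $L'$ embeds in some $\cO^n$ and is finitely generated. The same is then true of $L$.

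If $F\in L$ and $YF\equiv0\pmod\varpi$, then $F\equiv0\pmod\varpi$ by \eqref{eq_UY}. Thus $Y$ is injective, and therefore surjective, on $L/\varpi L$. Using \eqref{eq_UY} once more, we obtain
\[
UL=UYL+\varpi UL\subset L+\varpi L'.
\]
So $L+\varpi L'$ is stable under $U$ and contains $L$, which means that it equals $L'$. Nakayama's lemma gives $L'=L$, proving the claim.

It follows that $(X+V)g=Yg-\ell Ug$ is the array of a form $G\in L$. Since $\rho(\gamma\omega)=\rho(\gamma)\ge0$, we have $G[\gamma,x]=0$ for $x<\rho(\gamma)$. As $g$ has no zeros on $\mathbb H$, the quotient $G/g$ is holomorphic on $X_0(N)$, so it is a constant $z$. Applying $U$ to $(X+V)g=zg$ gives $g=zUg$. In particular, $z\ne0$.

To find $z$, compare entries at $[I,R/24]$, where $g$ has the entry $1$. If $R>0$, only $X$ contributes, and $z=\leg{2\Delta R/24}{\ell}=\chi$. If $R=0$, only $V$ contributes, and $z=s\,g[\omega,0]=1=\chi$ by Lemma~\ref{lem_level}. Hence $z=\chi=\pm1$ and $Ug=\chi g$.
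\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_harm}]
Here $k=2$, $Q=\ell$, and $\alpha=\chi$, and the hypothesis on $\mathcal W_N(g)$ is \eqref{eq_dim}. By \eqref{eq_dictionary}, $f$ is integral. Write $p=\sing f=p_-+p_0$, with $p_-$ supported on $x<0$ and $p_0$ on $x=0$. As before, (H1) gives $Xp_-=\chi p_-$ and $Up_-=0$. Also $Xp_0=0$. We show next that $Up_0=\chi p_0$, which is equivalent to
\begin{equation}\label{eq_const}
f[\gamma\omega,0]=s\chi\,f[\gamma,0]\qquad\text{whenever }\rho(\gamma)=0.
\end{equation}

Let such a $\gamma$ have bottom row $(c,u)$, and put $c_*=\gcd(c,N)$. Then $\rho_{c_*}=0$. By (H3), the number $\gcd(c^2,N)=c_*\gcd(c_*,N/c_*)$ divides $(\ell^2-1)c$. We can thus choose $b$ with $bc^2\equiv(\ell^2-1)cu\pmod N$. The lower left entry of $\beta=\gamma\omega(\gamma t_b)^{-1}$ is congruent to $\ell^{-1}c(u+bc)-\ell cu\equiv0$ modulo $N$. So $\gamma\omega=\beta\gamma t_b$ with $\beta\in\Gamma_0(N)$. Consequently $f[\gamma\omega,0]=z_ff[\gamma,0]$ and $g[\gamma\omega,0]=z_gg[\gamma,0]$, where
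\[
z_f=\overline\nu_g(\beta)\,\nu(\beta)^3\nu(t_b)^3,\qquad
z_g=\nu_g(\beta)\,\nu(\beta)\nu(t_b).
\]
Since $\vartheta^4$ has integral weight, $\nu^4$ is a character of $\Gamma$. Hence $z_fz_g=\nu(\omega)^4=1$. On the other hand, $g[\gamma,0]\ne0$ and $Ug=\chi g$, so $z_g=s\chi$. This proves \eqref{eq_const}.

We now have $(U+X)p=\chi p$, and Lemma~\ref{lem_rec}(a) gives $\sing f_m=V^mp$. Moreover, $\xi f_m=\chi^mc_0g$. This holds for $m=-1,0$ by (H2). The inductive step follows from \eqref{eq_fm}, Theorem~\ref{thm_hecke}, and Lemma~\ref{lem_eigen}:
\[
\ell\,\xi f_{m+1}=\bigl((\ell+1)\chi^{m+1}-\chi^{m-1}\bigr)c_0g=\ell\chi^{m+1}c_0g.
\]
Thus $f_m-\chi^mf$ is weakly holomorphic. It becomes integral after multiplication by $\ell^m$, and its singular part $V^mp-\chi^mp$ is integral. By Lemma~\ref{lem_int} it is integral, and hence so is $f_m$. Lemma~\ref{lem_rec}(b) gives both congruences.
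\end{proof}

\begin{remark}
The proof also covers the variant in \cite[Remark 1]{Wang}, where (H3) is replaced by the condition that $a_{\ell^2c}(0)=\chi a_c(0)$ for all $c>0$ with $\rho_c=0$. Indeed, if $\gamma=\beta\sigma_ct_b$, then $\gamma\omega^{-1}\equiv\beta\omega^{-1}\sigma_{\ell^2c}t_{b'}\pmod M$, where $\ell^2b'\equiv b\pmod M$. We have $\nu(\sigma_c)=e(-c/8)$, $\nu(t_b)=e(b/8)$, and $\ell^2\equiv1\pmod8$. By Lemma~\ref{lem_level}, it follows that $f[\gamma,0]=\zeta a_c(0)$ and $(Uf)[\gamma,0]=\zeta a_{\ell^2c}(0)$ with the same root of unity $\zeta$. So the new condition gives $Up_0=\chi p_0$, which was the only use of (H3).
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABL} S. Ahlgren, K. Bringmann, and J. Lovejoy, \emph{$\ell$-adic properties of smallest parts functions}, Adv. Math. \textbf{228} (2011), 629--645.

\bibitem{AK} S. Ahlgren and B. Kim, \emph{Mock modular grids and Hecke relations for mock modular forms}, Forum Math. \textbf{26} (2014), 1261--1287.

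\bibitem{AMR} S. Ahlgren, N. Masri, and J. Rouse, \emph{Vanishing of modular forms at infinity}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1205--1214.

\bibitem{Bhattacharya} S. Bhattacharya, \emph{Holomorphic eta quotients of weight $1/2$}, Adv. Math. \textbf{320} (2017), 1185--1200.

\bibitem{BF} J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.

\bibitem{BS} J. H. Bruinier and O. Stein, \emph{The Weil representation and Hecke operators for vector valued modular forms}, Math. Z. \textbf{264} (2010), 249--270.

\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem{DS} F. Diamond and J. Shurman, \emph{A first course in modular forms}, Graduate Texts in Mathematics, vol.~228, Springer, 2005.

\bibitem{Katz} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

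\bibitem{Knopp} M. I. Knopp, \emph{Modular functions in analytic number theory}, AMS Chelsea Publishing, 2008.

\bibitem{OnoBook} K. Ono, \emph{The web of modularity: arithmetic of the coefficients of modular forms and $q$-series}, CBMS Regional Conference Series in Mathematics, vol.~102, Amer. Math. Soc., 2004.

\bibitem{Ono} K. Ono, \emph{Congruences for the Andrews spt function}, Proc. Natl. Acad. Sci. USA \textbf{108} (2011), 473--476.

\bibitem{Savitt} D. Savitt, \emph{An elementary proof of Newman's eta-quotient theorem}, preprint (2025), arXiv:2507.16225.

\bibitem{SS} J.-P. Serre and H. M. Stark, \emph{Modular forms of weight $1/2$}, Lecture Notes in Math. \textbf{627}, Springer, 1977, 27--67.

\bibitem{Shimura} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. (2) \textbf{97} (1973), 440--481.

\bibitem{Sturm} J. Sturm, \emph{On the congruence of modular forms}, Lecture Notes in Math. \textbf{1240}, Springer, 1987, 275--280.

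\bibitem{WY} L. Wang and Y. Yang, \emph{Moments of ranks and cranks, and quotients of Eisenstein series and the Dedekind eta function}, J. Number Theory \textbf{242} (2023), 471--521.

\bibitem{Wang} W. Wang, \emph{$\ell$-adic properties of modular forms of half-integral weight with eta-quotient multipliers}, preprint (2026), arXiv:2611.36247.

\bibitem{Williams} C. Williams, \emph{Hecke relations for eta multipliers and congruences for higher-order smallest parts functions}, J. Number Theory \textbf{277} (2025), 325--343.

\bibitem{Yang} Y. Yang, \emph{Modular forms of half-integral weights on $\mathrm{SL}(2,\mathbb Z)$}, Nagoya Math. J. \textbf{215} (2014), 1--66.

\end{thebibliography}
\end{document}
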